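\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\R}{\mathbb{R}}

\title{Tracy-Widom distributions for the Gaussian orthogonal and symplectic ensembles from the unitary case:\\ a superposition approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Tracy-Widom limit theorems for the largest eigenvalue in the Gaussian orthogonal (GOE) and symplectic (GSE) ensembles. The only limit theorem we take from random matrix theory is the one for the unitary ensemble (GUE), and only its statement is used. By the superposition relation of Forrester and Rains, the GUE distribution function is a bilinear form in the distribution functions of the two largest GOE eigenvalues. We show that, for every matrix size, its second derivative is four times the same bilinear form in their densities. Interlacing and log-concavity allow us to pass to the limit, where the two identities reduce to a quadratic equation. The deduction uses no Pfaffians, skew-orthogonal polynomials, integral operators or asymptotics of Hermite polynomials.
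\end{abstract}

\section{Introduction}

The Tracy-Widom (TW) distributions describe the fluctuations of the largest eigenvalue of a large Gaussian random matrix. For the unitary ensemble (GUE) the limit law is expressed through the Hastings-McLeod solution $q$ of the Painlev\'e II equation \cite{F93,TW94}. For the orthogonal and symplectic ensembles (GOE and GSE) it is the square root of the GUE distribution function multiplied by an elementary function of $\int_s^\infty q$ \cite{TW96}. Although the three answers are so simply related, going from the GUE to the other two ensembles has required a considerable amount of extra work.

Tracy and Widom start from Fredholm determinants with $2\times2$ matrix kernels, reduce them to finite rank perturbations of the GUE determinant, and derive differential equations for the resulting resolvent quantities \cite{TW96}. The convergence of the determinants is a separate matter \cite{TW05}; a full account is in \cite[\S3.9]{AGZ}. Forrester \cite{F00} shortened the computation by superimposing two GOE spectra, and his derivation is the closest to ours. It needs the correlation kernel of alternate points of the superposition, the edge asymptotics of infinite Hermite series, and differential equations for the resolvent of the Airy kernel. Ferrari and Spohn \cite{FS} rewrote the limiting GOE law as a simpler Fredholm determinant. Bloemendal and Vir\'ag \cite{BV} recovered the GUE and GSE formulas, but not the GOE one, from the stochastic Airy operator. Mays, Ponsaing and Schehr \cite{MPS} avoided operators altogether. They construct skew-orthogonal polynomials on a half-line, expand the associated Pfaffians over perfect matchings, and insert the GUE asymptotics of \cite{NM,PS} under a scaling assumption.

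Our aim is to prove the limit formulas of \cite{TW96,MPS} without any of these constructions. As in \cite{TW96,F00,MPS}, the unitary case is taken as known. However, we need no information about its kernel, resolvent or orthogonal polynomials. The superposition relation of Forrester and Rains \cite{FR} gives one equation for two unknowns, the distributions of the largest and second largest GOE eigenvalues. We observe that the same superposition gives a second equation when one looks at configurations in which the two spectra share a point. Together, the two equations yield both the existence of the limits and their values.

\section{Summary of main results}

We use the normalization of \cite{MPS}, in which the matrix density is proportional to $e^{-\beta(\Tr\mathbf{M}^2)/2}$, with $\beta=1,2,4$ for the GOE, GUE and GSE. On the chamber $\cW_N=\{x_1\ge\dots\ge x_N\}$ define
\begin{equation}\label{d:g}
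g_N(x)=\Delta(x)\prod_{j=1}^N e^{-x_j^2/2},\qquad \Delta(x)=\prod_{j<k}(x_j-x_k).
\end{equation}
The ordered eigenvalues of the ensemble of size $N$ have density proportional to $g_N^\beta$ on $\cW_N$. Let $F_{\beta,N}$ be the cumulative distribution function (CDF) of the largest one, and put
\begin{equation}
y_N(s)=\sqrt{2N}+\frac{s}{\sqrt2\,N^{1/6}} .
\end{equation}
Hastings and McLeod \cite{HM} proved that
\begin{equation}
q''(s)=sq(s)+2q(s)^3,\qquad q(s)\sim\Ai(s)\quad(s\to+\infty),
\end{equation}
has a unique solution, which is defined and positive on all of $\R$. The GUE limit theorem \cite{F93,TW94} (see also \cite[Theorems 3.1.4 and 3.1.5]{AGZ}) states that for every real $s$
\begin{equation}\label{e:TW2}
\lim_{N\to\infty}F_{2,N}(y_N(s))=F_2(s):=\exp\left(-\int_s^\infty(x-s)q(x)^2\,dx\right).
\end{equation}
We prove the following.

\begin{theorem}
For every real $s$,
\begin{align}
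\label{e:TW4}
\lim_{N\to\infty}F_{4,N}\left(\sqrt{2N}+\frac{s}{2^{7/6}N^{1/6}}\right)&=\sqrt{F_2(s)}\,\cosh\left(\frac12\int_s^\infty q(x)\,dx\right),\\
\label{e:TW1}
\lim_{N\to\infty}F_{1,N}\left(\sqrt{2N}+\frac{s}{\sqrt2\,N^{1/6}}\right)&=\sqrt{F_2(s)}\,\exp\left(-\frac12\int_s^\infty q(x)\,dx\right).
\end{align}
\end{theorem}

In \eqref{e:TW1}, $N$ runs over all integers, whereas \cite{MPS} takes it to be even.

Write $A_N=F_{1,N}$, and let $B_N$ be the CDF of the second largest eigenvalue of the GOE of size $N$, with $B_1\equiv1$. The proof rests on three identities, valid for all $N\ge1$:
\begin{align}
\label{e:dec} F_{4,N}(y)&=B_{2N+1}(\sqrt2\,y),\\
\label{e:first} F_{2,N}&=A_NB_{N+1}+B_NA_{N+1}-A_NA_{N+1},\\
\label{e:second} \tfrac14F_{2,N}''&=A_N'B_{N+1}'+B_N'A_{N+1}'-A_N'A_{N+1}'.
\end{align}
The first two are due to Forrester and Rains \cite{FR}. Bornemann \cite{B} has used them to study finite size corrections, and O'Rourke \cite{OR} used the underlying superposition to carry central limit theorems from the GUE to the GOE. The third identity is the new ingredient; we have not found it in the literature.

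In the edge limit we shall see that the indices can be dropped. With $C=2B-A$, Eqs.~\eqref{e:first} and \eqref{e:second} then become $F_2=AC$ and $F_2''=4A'C'$, so that
\begin{equation}\label{e:square}
\left(\frac{A'}{A}-\frac{C'}{C}\right)^2=\left(\frac{F_2'}{F_2}\right)^2-\frac{F_2''}{F_2}=q^2 .
\end{equation}
This is where $\int_s^\infty q$ comes from. Relation \eqref{e:square} can of course be read off from the TW formulas once these are known, and it is the soft edge counterpart of Gaudin's relation between the even and odd parts of the sine kernel determinant (see \cite{Mehta}). Here it is proved first, and the formulas follow from it.

In Section \ref{s:finite} we prove \eqref{e:dec}--\eqref{e:second}. In Section \ref{s:limit} we take the limit and prove the theorem, using three textbook facts: Cauchy's interlacing theorem, Helly's selection theorem and Pr\'ekopa's theorem on log-concave functions. Section \ref{s:conclusion} has some closing remarks, and Appendix \ref{a:FR} proves the formulas that we take from \cite{FR}.

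\section{Exact identities for finite $N$}\label{s:finite}

\subsection{Superposition and decimation}

Split a point $z\in\cW_{2N+1}$ into its even and odd labelled coordinates,
\[
x=(z_2,z_4,\dots,z_{2N}),\qquad u=(z_1,z_3,\dots,z_{2N+1}).
\]
For fixed $x$, the vector $u$ ranges over the box $D(x)$ defined by $x_j\le u_j\le x_{j-1}$, $j=1,\dots,N+1$, where $x_0=+\infty$ and $x_{N+1}=-\infty$. For $S\subset\{1,\dots,2N+1\}$, let $z_S$ be the vector of coordinates with labels in $S$, kept in their original order.

\begin{proposition}[Forrester and Rains \cite{FR}]\label{p:FR}
With this notation,
\begin{align}
\label{e:sum} \sum_{|S|=N}g_N(z_S)\,g_{N+1}(z_{S^c})&=2^Ng_N(x)\,g_{N+1}(u),\\
\label{e:I} I(x):=\int_{D(x)}g_{N+1}(u)\,du&=\sqrt{2\pi}\,g_N(x),\\
\label{e:I4} \int_{D(x)}g_{2N+1}(z)\,du&=\sqrt{2\pi}\,\Delta(x)^4\prod_{j=1}^Ne^{-x_j^2}.
\end{align}
\end{proposition}

These follow from row and column operations on Vandermonde determinants; see Appendix~\ref{a:FR}.

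By \eqref{e:I4}, the even labelled eigenvalues of a GOE matrix of size $2N+1$, divided by $\sqrt2$, have density proportional to $g_N^4$. This gives \eqref{e:dec}.

Next, let $\lambda\in\cW_N$ and $\mu\in\cW_{N+1}$ be independent GOE spectra, with densities $P_N\propto g_N$ and $P_{N+1}\propto g_{N+1}$. Let $z\in\cW_{2N+1}$ be their union, arranged in decreasing order. By \eqref{e:sum}, the density of $z$ can be written in two ways,
\begin{equation}\label{e:rho}
\rho(z)=\sum_{|S|=N}P_N(z_S)\,P_{N+1}(z_{S^c})=c_N\,g_N(x)\,g_{N+1}(u),
\end{equation}
where $c_N$ is a constant. Thus $x$ has density $c_Ng_NI$. By \eqref{e:I} this is proportional to $g_N^2$, so it is the GUE density, and $F_{2,N}(y)=\Pr(z_2\le y)$. The event $\{z_2\le y\}$ is the union of $\{\lambda_1\le y,\ \mu_2\le y\}$ and $\{\lambda_2\le y,\ \mu_1\le y\}$, where $\lambda_2=-\infty$ if $N=1$. Their intersection is $\{\lambda_1\le y,\ \mu_1\le y\}$. This gives \eqref{e:first}.

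\subsection{The second derivative of the GUE distribution}

\begin{proposition}\label{p:second}
The identity \eqref{e:second} holds on $\R$ for every $N\ge1$.
\end{proposition}

For $N=1$ this can be checked by hand. We have $A_1'=e^{-y^2/2}/\sqrt{2\pi}$, $B_2-A_2=e^{-y^2/2}/\sqrt2$ and $F_{2,1}'=e^{-y^2}/\sqrt\pi$, so both sides equal $-ye^{-y^2}/(2\sqrt\pi)$.

\begin{proof}
For $k=1,2$, let $J_k(y)$ be the integral of the continuous function $\rho$ over
\[
\{z\in\cW_{2N+1}:\ z_k=z_{k+1}=y\}
\]
with respect to the other $2N-1$ coordinates. We use each of the two forms of $\rho$ in \eqref{e:rho}.

The product form gave us the GUE density $c_Ng_NI$, so
\[
F_{2,N}'(y)=c_N\int_{y\ge x_2\ge\dots\ge x_N}(g_NI)(y,x_2,\dots,x_N)\,dx_2\cdots dx_N .
\]
The integrand is a polynomial times a Gaussian and vanishes at $x_2=y$. We may therefore differentiate under the integral sign, and there is no boundary term. Since $I$ is a constant multiple of $g_N$,
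\[
\partial_{x_1}(g_NI)=2g_N\,\partial_{x_1}I .
\]
In the integral defining $I$, the variable $x_1=z_2$ occurs only as the upper limit for $u_2=z_3$ and as the lower limit for $u_1=z_1$. Hence $\partial_{x_1}I$ is the integral of $g_{N+1}$ over the face $z_3=z_2$ of $D(x)$ minus its integral over the face $z_1=z_2$. Multiplying by $2c_Ng_N$ and integrating over $x_2,\dots,x_N$, we find
\begin{equation}\label{e:J}
F_{2,N}''=2(J_2-J_1).
\end{equation}

Now use the sum form, with $z_k=z_{k+1}=y$. A term vanishes if $k$ and $k+1$ both lie in $S$ or both lie in $S^c$, because a Vandermonde factor is zero. The other terms come in equal pairs, related by exchanging $k$ and $k+1$. So we keep those with $k\in S$ and $k+1\in S^c$, and multiply by $2$. Choosing such an $S$ amounts to choosing ranks $i,j\ge1$ with $\lambda_i=\mu_j=y$ and $i+j=k+1$, together with an interleaving of the remaining $\lambda$'s and $\mu$'s on each side of $y$. For fixed $(i,j)$, summing over the interleavings and integrating is the same as integrating $P_N(\lambda)$ over $\{\lambda_i=y\}$ and, independently, $P_{N+1}(\mu)$ over $\{\mu_j=y\}$. The result is the product of the densities of $\lambda_i$ and $\mu_j$ at $y$. Therefore
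\[
J_1=2A_N'A_{N+1}',\qquad J_2=2\left(A_N'B_{N+1}'+B_N'A_{N+1}'\right),
\]
and \eqref{e:J} becomes \eqref{e:second}.
\end{proof}

\section{Asymptotic analysis for large $N$}\label{s:limit}

We first show that every subsequential limit of the rescaled CDFs satisfies the limiting form of \eqref{e:first} and \eqref{e:second}. We then show that this determines the limit.

\subsection{Passing to the limit}

\begin{proposition}\label{p:compact}
Every sequence of integers $N\to\infty$ has a subsequence along which
\begin{equation}\label{e:conv}
A_{N+k}(y_N(s))\to A(s),\qquad B_{N+k}(y_N(s))\to B(s)\qquad(s\in\R,\ k=0,1),
\end{equation}
where $A,B:\R\to(0,1]$ are nondecreasing and log-concave. Moreover, with $C=2B-A$,
\begin{equation}\label{e:system}
F_2=AC\quad\text{everywhere},\qquad F_2''=4A'C'\quad\text{almost everywhere}.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Convergence of the CDFs.} For fixed $k$ and $s$ we have $y_N(s)=y_{N+k}(s+O(N^{-1/3}))$. Since CDFs are monotone and $F_2$ is continuous, \eqref{e:TW2} gives
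\begin{equation}\label{e:shift}
F_{2,N+k}(y_N(s))\to F_2(s).
\end{equation}
Deleting the last row and column of a GOE matrix of size $N+1$ leaves a GOE matrix of size $N$. By Cauchy's interlacing theorem their spectra $\mu$ and $\lambda$ satisfy $\mu_1\ge\lambda_1\ge\mu_2\ge\lambda_2$, so
\[
A_{N+1}\le A_N\le B_{N+1}\le B_N .
\]
Together with \eqref{e:first}, this gives $F_{2,N+1}\le A_{N+1}+A_{N+2}\le 2A_{N+1}$ and
\begin{align}
\nonumber F_{2,N}-F_{2,N+1}&=A_{N+1}(B_N-B_{N+2})+(B_{N+1}-A_{N+1})(A_N-A_{N+2})\\
\label{e:gap}&\ge\tfrac12F_{2,N+1}\,(B_N-B_{N+1})+(A_N-A_{N+1})^2 .
\end{align}
Evaluate this at $y_N(s)$. By \eqref{e:shift} the left side tends to $0$ and $F_{2,N+1}$ tends to $F_2(s)>0$. Both terms on the right are nonnegative, so $B_N-B_{N+1}$ and $A_N-A_{N+1}$ tend to $0$ there.

By Helly's theorem, a bounded sequence of nondecreasing functions has a subsequence converging at every point. This gives \eqref{e:conv} for $k=0$, and hence also for $k=1$. The limits are nondecreasing and satisfy $0<F_2/2\le A\le B\le1$, and \eqref{e:first} gives $F_2=AC$.

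\emph{Convergence of the derivatives.} Pr\'ekopa's theorem \cite{P} states that if $f(x,y)$ is log-concave on $\R^N\times\R$, then $\int f(x,y)\,dx$ is log-concave in $y$. Each factor of $g_N$ in \eqref{d:g} is log-concave on $\cW_N$, and the set $\{(x,y):x\in\cW_N,\ x_j\le y\}$ is convex. Take $f$ to be $g_N^\beta$ times the indicator of this set. It follows that $A_N$, $B_N$ and $F_{2,N}$ are log-concave, and hence so are $A$ and $B$. (For this application of Pr\'ekopa's theorem to ordered eigenvalues, see \cite{BKM}.)

Suppose that differentiable concave functions $f_N$ converge pointwise on $\R$ to a finite function $f$. For $h>0$,
\[
\frac{f_N(s+h)-f_N(s)}{h}\le f_N'(s)\le\frac{f_N(s)-f_N(s-h)}{h}.
\]
So $f_N'(s)\to f'(s)$ wherever $f$ is differentiable, which is everywhere outside a countable set. The same inequalities at the endpoints of a compact interval show that the monotone functions $f_N'$ are uniformly bounded on it. If $f_N\le0$, both conclusions carry over to the derivatives of $e^{f_N}$. They therefore hold for the five CDFs in \eqref{e:second}, regarded as functions of $s$ through $y=y_N(s)$.

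Every term of \eqref{e:second} contains two derivatives, so the identity is unchanged by this affine substitution. Integrate it over $[s,t]$ and let $N\to\infty$ along the subsequence. Since $F_2$ is differentiable everywhere, bounded convergence gives
\[
F_2'(t)-F_2'(s)=4\int_s^t\left(2A'B'-A'^2\right)=4\int_s^tA'C' ,
\]
which is the second equation in \eqref{e:system}.
\end{proof}

\subsection{Solving the limiting equations}

\begin{proposition}\label{p:solve}
Any functions $A$ and $B$ as in Proposition \ref{p:compact} are given by
\begin{equation}\label{e:AB}
A(s)=\sqrt{F_2(s)}\,\exp\left(-\frac12\int_s^\infty q\right),\qquad B(s)=\sqrt{F_2(s)}\,\cosh\left(\frac12\int_s^\infty q\right).
\end{equation}
\end{proposition}

\begin{proof}
Put $R=F_2'/F_2=\int_s^\infty q^2$, so that $F_2''/F_2=R^2-q^2$. Let $a$ be the right derivative of $\log A$. As $\log A$ is nondecreasing and concave, $a$ is nonnegative, nonincreasing and right-continuous. From $C=F_2/A$ we have $C'/C=R-a$ almost everywhere, so \eqref{e:system} gives the quadratic equation
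\[
4a(R-a)=R^2-q^2 .
\]
It holds almost everywhere, and therefore everywhere by right-continuity. Hence
\[
2a(s)=R(s)+\epsilon(s)\,q(s),\qquad\epsilon(s)\in\{-1,+1\},
\]
and $\epsilon$ is right-continuous because $q>0$.

We claim that $\epsilon\equiv+1$. As $s\to+\infty$ we have $R(s)\sim\int_s^\infty\Ai^2\le\Ai(s)\int_s^\infty\Ai=o(q(s))$, so $a\ge0$ forces $\epsilon(s)=+1$ for large $s$. Suppose that $\epsilon=-1$ somewhere, and let $s_0$ be the supremum of such points. By right-continuity $\epsilon(s_0)=+1$, so there are points $s_j<s_0$ tending to $s_0$ with $\epsilon(s_j)=-1$. Then
\[
2a(s_j)\to R(s_0)-q(s_0)<2a(s_0),
\]
which is impossible since $a$ is nonincreasing. This proves the claim.

The concave function $\log A$ is locally Lipschitz, so we may integrate $2a=R+q$. This gives the first formula in \eqref{e:AB} up to a constant factor, equal to $A(+\infty)$. Since $B\le1$,
\[
F_2=A(2B-A)\le1-(1-A)^2 ,
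\]
and $F_2(+\infty)=1$ forces $A(+\infty)=1$. Finally, $B=\frac12(A+F_2/A)$ gives the second formula.
\end{proof}

\subsection{Proof of the theorem}

By Propositions \ref{p:compact} and \ref{p:solve}, every sequence of sizes has a subsequence along which \eqref{e:conv} holds with the limits \eqref{e:AB}. Hence \eqref{e:conv} holds along the full sequence. For $\beta=4$, Eq.~\eqref{e:dec} gives
\[
F_{4,N}\left(\sqrt{2N}+\frac{s}{2^{7/6}N^{1/6}}\right)=B_{2N+1}\left(\sqrt{4N}+\frac{s}{2^{2/3}N^{1/6}}\right)=B_{2N+1}(y_{2N}(s))\to B(s),
\]
which is \eqref{e:TW4}. For $\beta=1$ we have $F_{1,N}(y_N(s))=A_N(y_N(s))\to A(s)$, which is \eqref{e:TW1}. \qed

\section{Conclusions and perspectives}\label{s:conclusion}

The GOE and GSE limit laws, including their existence, follow from the GUE law and the identities \eqref{e:dec}--\eqref{e:second}. The Painlev\'e equation itself plays no part in this step. We used only that $q=\sqrt{-(\log F_2)''}$ is continuous and positive, together with its decay at $+\infty$.

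The argument gives no rate of convergence, and it does not produce the skew-orthogonal polynomials of \cite{MPS}, which were also built with other edge statistics in view. Since \eqref{e:second} is exact, it may be useful for the finite size corrections studied in \cite{B}. Superposition relations also hold for the Laguerre and Jacobi weights \cite{FR}, and it is natural to look for the analogue of \eqref{e:second} there.

\appendix

\section{Proof of Proposition \ref{p:FR}}\label{a:FR}

The arguments here are classical. Identity \eqref{e:sum} is part of \cite[Lemma 4.1]{FR} and has its origin in Gunson's proof \cite{G} of a conjecture of Dyson. Identities \eqref{e:I} and \eqref{e:I4} come from integration over alternate variables \cite{dB,Mehta}. Both sides of all three identities are nonnegative, so it is enough to prove them up to an overall sign.

For \eqref{e:sum}, cancel the Gaussian factors and consider the determinant of size $2N+1$ whose $j$th row is
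\[
\left(1,\ z_j,\ \dots,\ z_j^N,\ \ (-1)^j,\ (-1)^jz_j,\ \dots,\ (-1)^jz_j^{N-1}\right).
\]
In the Laplace expansion along the last $N$ columns, the factor $\prod_{j\in S}(-1)^j$ cancels the dependence of the Laplace sign on the set $S$ of rows. So the determinant is $\pm\sum_{|S|=N}\Delta(z_S)\Delta(z_{S^c})$. On the other hand, add the column $(z_j^k)_j$ to the column $((-1)^jz_j^k)_j$ for each $k<N$. The last $N$ columns now vanish in the odd rows and have entries $2z_j^k$ in the even rows. So the determinant is also $\pm2^N\Delta(x)\Delta(u)$.

For \eqref{e:I} and \eqref{e:I4}, put $w(t)=e^{-t^2/2}$. Since $(-1)^kw^{(k)}/w$ is a monic polynomial of degree $k$,
\[
g_m(t_1,\dots,t_m)=\pm\det\left[\,w(t_j),\ w'(t_j),\ \dots,\ w^{(m-1)}(t_j)\,\right]_{j=1,\dots,m}.
\]
Apply this to $g_{N+1}(u)$, with $m=N+1$, or to $g_{2N+1}(z)$, with $m=2N+1$. Each $u_j$ appears in a single row, which we integrate over $(x_j,x_{j-1})$. Adding to each integrated row all the later integrated rows changes its range to $(-\infty,x_{j-1})$. The integrated rows are then
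\[
(\sqrt{2\pi},0,\dots,0)\qquad\text{and}\qquad\left(\int_{-\infty}^{x_j}w,\ \ w(x_j),\ \dots,\ w^{(m-2)}(x_j)\right),\quad j=1,\dots,N .
\]
Expanding along the first of these gives a factor $\sqrt{2\pi}$ and removes the first column. For $m=N+1$ the remaining determinant is $\pm g_N(x)$, which proves \eqref{e:I}. For $m=2N+1$ its rows are $(w,\dots,w^{(2N-1)})(x_j)$ together with their derivatives, the latter coming from the rows that were not integrated. Up to sign, it therefore equals
\[
\lim_{h\to0}h^{-N}g_{2N}(x_1+h,x_1,\dots,x_N+h,x_N)=\Delta(x)^4\prod_{j=1}^Ne^{-x_j^2},
\]
which proves \eqref{e:I4}. \qed

\end{document}
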